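\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corol}[equation]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\trid}{\triangleright}
\newcommand{\fun}{\operatorname{Fun}}
\newcommand{\orb}{\operatorname{Orb}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\begin{document}
\title{On the cohomology of finite racks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Etingof and Gra\~na on the
cohomology of a finite rack, including nontrivial coefficients and
products. It rests on one identity for the differential and on Maschke's
averaging. The same identity gives their results on semisimple and twisted
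coefficients.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{rack} is a nonempty set $X$ with a binary operation $\trid$ for
which every translation $y\mapsto x\trid y$ is an automorphism of
$(X,\trid)$. It is a \emph{quandle} if $x\trid x=x$ for all $x$. For
example, a union of conjugacy classes in a group is a quandle under
$x\trid y=xyx^{-1}$. The cohomology of racks goes back to Fenn, Rourke and
Sanderson \cite{frs}.

Let $X$ be finite, with $m$ orbits under its translations. Carter,
Jelsovsky, Kamada and Saito \cite{cjks} found the bound
$\dim H^n(X,\QQ)\ge m^n$. Equality was obtained by Mochizuki \cite{m} for
Alexander quandles, by Litherland and Nelson \cite{ln} for racks with
homogeneous orbits, and by Etingof and Gra\~na \cite{eg} in general. The
main theorem of \cite{eg} says more. If the translations act on $X$ and on
a module $M$ through a finite group $G$ whose order is invertible on $M$,
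then
$$H^\bullet(X,M)\simeq\fun(\orb(X)^\bullet,M^G),$$
compatibly with products. The proof there lets $G$ act on cochains, shows
that the action on cohomology is trivial, and passes to invariant cochains.
Injectivity and surjectivity are then treated separately. For the latter,
an invariant cocycle is split slice by slice into two invariant cocycles,
and a primitive is constructed for one of them.

In this paper we prove the whole theorem without these steps. Regard the
last argument of a cochain as part of its value. This operation $J$ lowers
the degree by one, and it commutes with the differential up to the map
$$\delta:M\to\fun(X,M),\qquad(\delta v)(y)=v-v\cdot y.$$
Now $M$ is the direct sum of $M^G$ and a complement. On $M^G$ the map
$\delta$ is zero, so $J$ is a dimension shift. On the complement $\delta$
has an equivariant left inverse, which turns $J$ into a contracting
homotopy. The theorem follows by induction on the degree. The argument
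consists of Lemma \ref{lm:J}, Corollary \ref{cor:J}, Lemma \ref{lm:inv} and
the proof of Theorem \ref{main}, and it quotes no result on racks.

The shift for trivial coefficients is known: it is
\cite[Proposition 5.1]{eg}, used there to study $H^2$, and it also appears
in \cite{cl}. Homotopies which insert one variable are used in \cite{ln};
see Remark \ref{rm:ln}. The closest argument we know is that of Saki and
Faghihi \cite{sf}, who combine the shift with transfers, a homotopy of this
kind and a section coming from $x\trid x=x$. They treat quandles with one
orbit and trivial coefficients, and obtain a bound on the exponent of the
torsion, which we do not reprove. What we add is the use of the error term
$\delta$ for an arbitrary module, together with its splitting. This is what
makes every restriction on the finite rack unnecessary.

In the last section we apply the same identity to semisimple modules and to
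the twisted cohomology of \cite{ces}.

\section{Definitions and notation}

We keep the conventions of \cite{eg}. The \emph{structure group} $G_X$ is
generated by $X$, subject to $xy=(x\trid y)x$. The translations extend to a
left action $g\trid y$ of $G_X$ on $X$, and the relations give
\begin{equation}\label{eq:conj}
gy=(g\trid y)\,g\qquad(g\in G_X,\ y\in X).
\end{equation}
In particular, the kernel $\Gamma$ of this action is central. We put
$G_X^0=G_X/\Gamma$ and write $\orb(X)$ for the set of orbits.

By a \emph{module} we mean a right $G_X$-module. For a module $M$, the
groups $H^n(X,M)$ are the cohomology of the complex
$C^n(X,M)=\fun(X^n,M)$, $n\ge0$, with
\begin{multline}\label{eq:d}
df(x_1,\ldots,x_{n+1})=\sum_{i=1}^{n+1}(-1)^{i-1}
\Big(f(x_1,\ldots,x_{i-1},x_{i+1},\ldots,x_{n+1})\\
-f(x_1,\ldots,x_{i-1},x_i\trid x_{i+1},\ldots,x_i\trid x_{n+1})\cdot x_i\Big).
\end{multline}
Composition with a map of modules commutes with $d$, so $C^\bullet(X,-)$ is
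an exact functor. Note that $H^0(X,M)=M^{G_X}$.

An \emph{orbit cochain} is a cochain with values in $M^{G_X}$ which depends
only on the orbits of its arguments. For such a cochain every bracket in
\eqref{eq:d} vanishes. Taking its class gives a map
$$\mu:\fun(\orb(X)^n,M^{G_X})\to H^n(X,M).$$

Finally we recall the product of \cite{eg}. Let $R$ be a unital ring with
trivial action, and suppose that $M$ is a left $R$-module on which $G_X$
acts $R$-linearly. For $f\in C^i(X,R)$ and $h\in C^j(X,M)$ put
$$(f\otimes h)(x_1,\ldots,x_{i+j})=f(x_1,\ldots,x_i)\,h(x_{i+1},\ldots,x_{i+j}).$$
Call $h$ \emph{invariant} if
$h(g\trid x_1,\ldots,g\trid x_j)\cdot g=h(x_1,\ldots,x_j)$ for all
$g\in G_X$. Under the hypotheses of Section \ref{sec:finite}, the product on
cohomology is given by the rule
\begin{equation}\label{eq:prod}
[f]\,[h]=[f\otimes h]\qquad\text{for a cocycle $f$ and an invariant cocycle $h$.}
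\end{equation}
For completeness, we check in Remark \ref{rm:prod} that this rule is
consistent.

\section{The structure of the rack complex}

Let $X$ be any rack and $M$ a module. Make $\widehat M=\fun(X,M)$ a module
by
$$(\varphi\cdot g)(y)=\varphi(g\trid y)\cdot g,$$
and define $\delta:M\to\widehat M$ by $(\delta v)(y)=v\cdot(1-y)$. By
\eqref{eq:conj} we have $(1-g\trid y)g=g(1-y)$, which says that $\delta$ is
a map of modules. For $n\ge1$, consider the bijection
$$J:C^n(X,M)\to C^{n-1}(X,\widehat M),\qquad
(Jf)(x_1,\ldots,x_{n-1})(y)=f(x_1,\ldots,x_{n-1},y).$$
On $C^0(X,M)$ we set $J=0$.

\begin{lemma}\label{lm:J}
For every $f\in C^n(X,M)$, $n\ge 0$,
$$Jdf=dJf+(-1)^n\,\delta\circ f.$$
\end{lemma}

\begin{proof}
Put $x_{n+1}=y$ in \eqref{eq:d}. By the definition of the action on
$\widehat M$, for $i\le n$ the $i$-th bracket is the value at $y$ of
$$Jf(x_1,\ldots,x_{i-1},x_{i+1},\ldots,x_n)
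-Jf(x_1,\ldots,x_{i-1},x_i\trid x_{i+1},\ldots,x_i\trid x_n)\cdot x_i.$$
So the first $n$ terms add up to $(dJf)(x_1,\ldots,x_n)(y)$. The last term
is $(-1)^nf(x_1,\ldots,x_n)\cdot(1-y)$.
\end{proof}

\begin{corol}\label{cor:J}\
\begin{enumerate}
\item If $A$ is a trivial module, then $J$ induces an isomorphism
$H^n(X,A)\to H^{n-1}(X,\widehat A)$ for every $n\ge1$.
\item If $\rho:\widehat M\to M$ is a map of modules, then the endomorphism
$\rho\delta$ of $M$ induces zero on $H^\bullet(X,M)$.
\end{enumerate}
\end{corol}

\begin{proof}
(1) Here $\delta=0$. Thus the bijections $J$ commute with $d$, and $d$
vanishes on $C^0(X,A)$.

(2) If $f$ is an $n$-cocycle, then
$\rho\delta\circ f=(-1)^{n+1}d(\rho\circ Jf)$.
\end{proof}

\section{Cohomology of finite racks}\label{sec:finite}

From now on $X$ is finite, $m=|\orb(X)|$ and $N=|G_X^0|$.

Fix a finite quotient $G$ of $G_X$ through which $G_X$ acts on $X$, and put
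$\Lambda=\ZZ[1/|G|][G]$. In this section $M$ is a right $\Lambda$-module;
that is, $G_X$ acts on $M$ through $G$, and multiplication by $|G|$ is
bijective on $M$. The hypothesis of \cite[Theorem 4.2]{eg} is the case in
which $G$ is the smallest quotient acting on both $X$ and $M$. Observe that
$M^G=M^{G_X}$ and $\widehat M$ are again $\Lambda$-modules.

\begin{lemma}\label{lm:inv}
The inclusion $M^G\subset M$ induces an isomorphism
$H^\bullet(X,M^G)\to H^\bullet(X,M)$.
\end{lemma}

\begin{proof}
The central idempotent $e=\frac1{|G|}\sum_{g\in G}g$ gives a decomposition
of modules $M=M^G\oplus M(1-e)$. We have to show that the projection $1-e$
induces zero in cohomology. By Corollary \ref{cor:J}(2), it is enough to
write it as $\rho\delta$ for a map of modules $\rho$.

Modulo the right ideal $\sum_{y\in X}(1-y)\Lambda$, the element $1$ is
fixed by every $y\in X$, hence by $G$, hence by $e$. Therefore
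$$1-e=\sum_{y\in X}(1-y)\,a_y\qquad\text{for some }a_y\in\Lambda.$$
The additive map $\rho_0(\varphi)=\sum_y\varphi(y)\cdot a_y$ from
$\widehat M$ to $M$ thus satisfies $\rho_0\delta=1-e$. Its Maschke average
$$\rho(\varphi)=\frac1{|G|}\sum_{g\in G}\rho_0(\varphi\cdot g)\cdot g^{-1}$$
is a map of modules. Since $\delta$ and $1-e$ commute with $G$, we still
have $\rho\delta=1-e$.
\end{proof}

We can now state the theorem of Etingof and Gra\~na. We write
$T_R^\bullet(B)$ for the tensor algebra of an $R$-bimodule $B$.

\begin{thm}[{\cite[Theorem 4.2]{eg}}]\label{main}
For every $n\ge0$, the map
$$\mu:\fun(\orb(X)^n,M^{G_X})\to H^n(X,M)$$
is an isomorphism. If $R$ is a ring with trivial action in which $N$ is
invertible, then there are isomorphisms of graded algebras
$$H^\bullet(X,R)\simeq T_R^\bullet(H^1(X,R))
\simeq T_R^\bullet(\fun(\orb(X),R))\simeq\fun(\orb(X)^\bullet,R).$$
If moreover $M$ is a left $R$-module on which $G_X$ acts $R$-linearly, then
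there are isomorphisms of graded left $H^\bullet(X,R)$-modules
\begin{align*}
H^\bullet(X,M)&\simeq T_R^\bullet(H^1(X,R))\otimes_RM^{G_X}\\
&\simeq T_R^\bullet(\fun(\orb(X),R))\otimes_RM^{G_X}
\simeq\fun(\orb(X)^\bullet,M^{G_X}).
\end{align*}
\end{thm}

We first record the consequence for Betti numbers.

\begin{corol}[{\cite[Corollary 4.3]{eg}}]\label{betti}
One has $\dim H^n(X,\QQ)=m^n$, and the torsion of $H^n(X,\ZZ)$ is killed by
a power of $N$.
\end{corol}

\begin{proof}
By the theorem, $H^n(X,\ZZ)\otimes R=H^n(X,R)$ is free of rank $m^n$ over
$R$ for $R=\QQ$ and for $R=\ZZ[1/N]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove that $\mu$ is bijective by induction on $n$, for all
$\Lambda$-modules at once. The case $n=0$ is the equality $H^0(X,M)=M^G$.
Let $n\ge1$ and $A=M^G$. The invariants of $\widehat A$ are the functions
$X\to A$ which are constant on orbits. Applying the induction hypothesis to
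$\widehat A$, then Corollary \ref{cor:J}(1), then Lemma \ref{lm:inv}, we get
\begin{align*}
\fun(\orb(X)^n,A)&=\fun\big(\orb(X)^{n-1},\widehat A^{\,G}\big)\\
&\xrightarrow{\ \sim\ }H^{n-1}(X,\widehat A)
\xrightarrow{\ \sim\ }H^n(X,A)
\xrightarrow{\ \sim\ }H^n(X,M).
\end{align*}
The composite is $\mu$, because $J$ only regroups the arguments of a
function. This proves the first assertion. It applies to $R$ as well, with
$G=G_X^0$.

Orbit cochains are invariant cocycles, and a product of orbit cochains is
an orbit cochain. So \eqref{eq:prod} gives $\mu(a)\mu(b)=\mu(a\otimes b)$.
Finally, $H^1(X,R)\simeq\fun(\orb(X),R)$ is free over $R$ on the
characteristic functions $1_s$ of the orbits, which commute with $R$. Send
$1_{s_1}\otimes\cdots\otimes1_{s_n}\otimes v$ to the function with value
$v$ at $(s_1,\ldots,s_n)$ and $0$ elsewhere. This identifies
$T_R^n(\fun(\orb(X),R))\otimes_RM^G$ with $\fun(\orb(X)^n,M^G)$ and
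respects products. The case $M=R$ gives the statement on algebras.
\end{proof}

\begin{remark}\label{rm:prod}
Here is a check that \eqref{eq:prod} defines a product. It uses only the
bijectivity of $\mu$. Every class has an invariant representative, namely
an orbit cochain. Let $f\in C^i(X,R)$ and $h\in C^j(X,M)$ be cocycles, with
$h$ invariant. By invariance, the first $i$ terms of $d(f\otimes h)$ add up
to $df\otimes h$ (the last bracket of $df$ is zero, as $R$ is trivial). The
other terms add up to $(-1)^if\otimes dh$. So $f\otimes h$ is a cocycle.

For any cochain $u$, let $\sigma u$ be obtained by averaging $u$ over the
orbit of each argument separately and then applying $e$; the sizes of the
orbits divide $N$. Translations permute each orbit and $x_ie=e$, so
$\sigma$ kills every bracket in \eqref{eq:d}. It also fixes orbit cochains,
and therefore induces $\mu^{-1}$. Since
$\sigma(f\otimes h)=\sigma f\otimes\sigma h$, the class of $f\otimes h$
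depends only on $[f]$ and $[h]$.
\end{remark}

\begin{remark}\label{rm:ln}
The homogeneity condition of \cite{ln} amounts to the equality
$\sum_y(1-y)=|X|(1-e)$ of operators on $\fun(X,\QQ)$. In that case constant
weights $a_y=1/|X|$ suffice for this module, and $f\mapsto\rho\circ Jf$ is,
up to normalization and conventions, dual to the homotopy $D^1$ of
\cite[\S3]{ln}. Allowing weights in the group ring removes the condition.
\end{remark}

\section{Semisimple and twisted coefficients}

The following theorem is proved in \cite[Theorem 4.5]{eg} for finite
dimensional modules in characteristic zero, using Chevalley's theorem on
tensor products of semisimple representations. Schur's lemma turns out to
be enough.

\begin{thm}
Let $k$ be a field in which $N\ne0$, and let $M$ be a semisimple
$kG_X$-module. Then the conclusions of Theorem \ref{main} hold for $M$ and
$R=k$.
\end{thm}

\begin{proof}
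Write $M=M^\Gamma\oplus M'$, where $M'$ is a direct sum of simple modules
on which $\Gamma$ acts nontrivially. Theorem \ref{main} applies to
$M^\Gamma$ with $G=G_X^0$, and all invariant cochains take values in
$M^\Gamma$. As $X$ is finite, $C^\bullet(X,-)$ commutes with direct sums.
So it remains to show that $H^\bullet(X,S)=0$ for a simple module $S$ on
which some $\gamma\in\Gamma$ acts nontrivially.

As in the proof of Lemma \ref{lm:inv}, we have $1-\gamma=\sum_y(1-y)a_y$
with $a_y\in\ZZ G_X$, and the map
$\rho_0(\varphi)=\sum_y\varphi(y)\cdot a_y$ from $\widehat S$ to $S$
satisfies $\rho_0\delta=1-\gamma$. It commutes with $\Gamma$, which is
central and acts trivially on $X$. Hence it can be averaged over
$G_X/\Gamma$, giving a map of modules $\rho$ with $\rho\delta=1-\gamma$. By
Corollary \ref{cor:J}(2), $1-\gamma$ induces zero on $H^\bullet(X,S)$. But
it is an automorphism of $S$, by Schur's lemma.
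\end{proof}

In the twisted cohomology of \cite{ces}, the coefficients are a module over
a Laurent polynomial ring, and every element of $X$ acts as the variable
$T$.

\begin{prop}[{\cite[Corollary 4.12]{eg}}]
Let $P=\QQ[T^{\pm1}]$ and let $M$ be a $P$-module of finite dimension over
$\QQ$. Then $\dim H^n(X,M)=m^n\dim M^{G_X}$.
\end{prop}

\begin{proof}
The map $\rho(\varphi)=\frac1{|X|}\sum_y\varphi(y)$ is a map of modules
$\widehat P\to P$, and $\rho\delta=1-T$. By Corollary \ref{cor:J}(2), every
$p\in P$ acts on $H^\bullet(X,P)$ as the scalar $p(1)$.

Since $P$ is a principal ideal domain, we may assume that $M=P/(p)$ with
$p\ne0$. Consider the long exact sequence of
$0\to P\xrightarrow{p}P\to M\to0$. If $p(1)\ne0$, it shows that
$H^\bullet(X,M)=0$, and in particular $M^{G_X}=0$. If $p(1)=0$, then
$\dim M^{G_X}=1$ and we get exact sequences
$$0\to H^n(X,P)\to H^n(X,M)\to H^{n+1}(X,P)\to0.$$
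Thus $\dim H^n(X,M)$ is the same for all such $p$. For $p=T-1$ it is $m^n$,
by Corollary \ref{betti}.
\end{proof}

\end{document}
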